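# Persistent Fundamental Groups of Random Graphs and Random Surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the scale at which the Vietoris–Rips complex of a random space becomes simply connected. It is asymptotic to $\frac23\log_{d-1}n$ for a random $d$-regular graph on $n$ vertices, and to $\frac23\log g$ for a Weil–Petersson random hyperbolic surface of genus $g$. At any fixed smaller fraction of this scale, the fundamental group of the complex is non-elementary hyperbolic. Both results follow from a deterministic criterion with an optimal constant, which is an analogue for metric spaces of Gromov's density one-half theorem.

## 1. Introduction

Gromov [G99] suggested treating simple connectivity as a matter of degree. Mémoli and Zhou [MZ] measure this degree with the persistent fundamental group $r\mapsto\pi_1^r(X)=\pi_1(\mathrm{VR}_r(X))$. For a geodesic space, $\pi_1^r(X)$ is obtained from $\pi_1(X)$ by killing all loops of length at most $3r$. These quotients form a dendrogram over $\pi_1(X)$, whose height is the scale at which $\mathrm{VR}_r(X)$ becomes simply connected.

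The dendrogram is easy to compute for circles and for their products and wedges. In this paper we ask how tall it is for a *typical* space, and which groups occur along the way. We answer both questions for the standard models of random graphs and random surfaces.

### 1.1. Related work

**Persistent fundamental groups.** The groups $\pi_1^r(X)$ and the associated covers were studied by Sormani and Wei [SW], Berestovskii and Plaut [BP], Plaut and Wilkins [PW], and Virk [V]. Their stability and their dendrograms are treated in [MZ]. Since $\pi_1(X)$ is generated by loops of length about $2\operatorname{diam}X$, the height of the dendrogram is at most $\frac23\operatorname{diam}X$.

**Random groups and random complexes.** Gromov [G93] showed that a random group is infinite hyperbolic at density below $\frac12$ and has order at most two above it; see Ollivier [O04]. Babson, Hoffman and Kahle [BHK] proved a counterpart for random 2-complexes, and Babson [B] treated random clique complexes. These are the closest results to ours.

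We take three ideas from this literature: the passage from local to global isoperimetric inequalities, the sorting of faces by multiplicity [O04], and the boundary functional $L$ of [BHK]. In our setting the relators are not chosen at random. They are all the short loops of one space, and they satisfy many identities. We handle these with self-sufficient closures, a device that comes from Shelah and Spencer [SS] and Hrushovski [H].

**Random graphs and surfaces.** Benjamini et al. [BHOPW] found almost geodesic cycles of length $(2+o(1))\log_{d-1}n$ in random regular graphs. Such cycles could still be consequences of shorter ones. Counting short geodesics shows that $\pi_1^r$ is infinite only up to half of the threshold found here, and we know of no better previous bound. For surfaces we rely on [M], [NWX] and [AM].

### 1.2. Overview of our results

Let $X$ be one of the following random spaces.

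* **(G)** A uniformly random $d$-regular graph on $n$ vertices, with $d\ge3$ fixed and edges of length one. Put $\Lambda=\log_{d-1}n$.
* **(S)** A closed hyperbolic surface of genus $g$, sampled from the Weil–Petersson measure. Put $\Lambda=\log g$.

**Theorem 1.1 (Sharp threshold).** *For every $\varepsilon>0$, the following hold with probability tending to one.*

1. *For every $r\in[\varepsilon\Lambda,(\frac23-\varepsilon)\Lambda]$, the group $\pi_1^r(X)$ is non-elementary hyperbolic.*
2. *For every $r\ge(\frac23+\varepsilon)\Lambda$, the group $\pi_1^r(X)$ is trivial.*

Thus loops of length $(2+\varepsilon)\Lambda$ normally generate $\pi_1(X)$, while loops of length $(2-\varepsilon)\Lambda$ normally generate a subgroup of infinite index.

**Corollary 1.2.** *With probability tending to one, the dendrogram over $\pi_1(X)$ has height $(\frac23+o(1))\Lambda$. For each $\varepsilon>0$, the space $X$ has an infinite normal cover in which every ball of radius $(1-\varepsilon)\Lambda$ maps bijectively onto a ball of $X$.*

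In model (G) we have $\Lambda\sim\operatorname{diam}X$. So the general bound on the height is asymptotically attained. Moreover, balls of radius $(1-\varepsilon)\operatorname{diam}X$ cannot distinguish $X$ from an infinite graph.

Randomness enters only through a few geometric estimates. The main one is the following property, in which $|A|$ is the total length of a graph and $b(A)$ is its first Betti number.

**Definition 1.3.** A metric graph is *$\mu$-sparse* if $|A|\ge\mu\,(b(A)-1)$ for every finite connected subgraph $A$.

A geodesic space $X$ is *$(K,\eta)$-sparse at scale $\mu$* if the following holds. For every connected union $S\subset X$ of at most $K$ geodesic segments, each of length at most $\mu$, there are a finite connected $\mu$-sparse graph $H$, a continuous map $p:S\to H$ that does not increase lengths of paths, and a map $q:H\to X$, such that
$$d(qp(x),x)\le\eta\mu,\qquad d(q(a),q(a'))\le d_H(a,a')+\eta\mu$$
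for all $x\in S$ and $a,a'\in H$.

**Theorem 1.4 (Sparsity criterion).** *For each $\varepsilon\in(0,\frac1{30}]$ there are $K$ and $\eta>0$ with the following property. Let $X$ be a compact, semi-locally simply connected geodesic space that is $(K,\eta)$-sparse at scale $\mu$, and let $10\varepsilon\mu\le r\le(\frac23-\varepsilon)\mu$.*

1. *The group $\pi_1^r(X)$ is hyperbolic.*
2. *Suppose also that $\operatorname{diam}X\le3\mu$, and that every ball of radius $t=\varepsilon\mu/2$ contains $K$ points at mutual distances at least $1.9t$. Then $\pi_1^r(X)$ is non-elementary.*

By Theorem 1.1(2), the constant $\frac23$ cannot be increased.

### 1.3. Organization of the paper

In §2 and §3 we fix notation and state the results we quote. In §4 we study the groups obtained by killing short cycles in a sparse graph. Theorem 1.4 is proved in §5, and Theorem 1.1 in §6. Open problems are collected in §7.

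## 2. Notation

| Symbol | Meaning |
|---|---|
| $\mathrm{VR}_r(X)$ | Complex of finite subsets of diameter at most $r$ |
| $\widehat X$ | Cover of $X$ with deck group $\pi_1^r(X)$ |
| $\operatorname{Area}(\alpha)$ | Least number of triangles in a filling of $\alpha$ in $\mathrm{VR}_r(X)$ |
| $\omega_s(A)$ | The weight $\lvert A\rvert-s\,b(A)$ of a graph $A$ |
| $\mathcal R(A)$ | Members of a family of cycles $\mathcal R$ that lie in $A$ |

A *cycle* is an embedded circle. We subdivide graphs freely, so subgraphs may contain parts of edges. A loop is *trivial modulo $\mathcal R$* if it lies in the normal closure of $\mathcal R$. We abbreviate "with probability tending to one" to a.a.s.

## 3. Background

### 3.1. Discrete fundamental groups

An *$r$-loop of size $m$* is a cyclic sequence of $m$ points with consecutive distances at most $r$, that is, an edge loop of $\mathrm{VR}_r(X)$.

Let $X$ be compact, geodesic and semi-locally simply connected. Joining consecutive points by geodesics identifies $\pi_1^r(X)$ with the quotient of $\pi_1(X)$ by the normal closure of the loops of length at most $3r$; see [V, MZ]. The points of $\widehat X$ are the $r$-homotopy classes of $r$-chains from a base point [BP]. They are also the vertices of the universal cover of $\mathrm{VR}_r(X)$, and two of them are adjacent when their distance is at most $r$.

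### 3.2. The local-to-global principle

The following is due to Gromov [G87]. We use Ollivier's formulation [O07]; see also [BHK].

**Theorem 3.1.** *For every $\rho\ge1$ there is $A_0$ with the following property. Let $\mathcal D$ be a class of van Kampen diagrams with triangular faces, closed under taking subdiagrams. Suppose every $D\in\mathcal D$ with at most $A_0$ faces has at most $\rho|\partial D|$ faces. Then every $D\in\mathcal D$ has at most $2\rho|\partial D|$ faces.*

We apply it to the minimal diagrams over $\mathrm{VR}_r(X)$. Each diagram involves finitely many simplices, so it does not matter that this complex is infinite.

### 3.3. The random models

The following statements hold a.a.s.

* **(F1)** In model (G), $\operatorname{diam}X\le\Lambda+O(\log\log n)$ [BV].
* **(F2)** In model (S), the systole is at least $\sigma:=1/\log\log g$ [M].
* **(F3)** In model (S), fix $m\ge1$. Every simple closed multigeodesic that cuts $X$ into two pieces, each with $|\chi|\ge m$, has length at least $2m\log g-O_m(\log\log g)$ [NWX].
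* **(F4)** In model (S), for fixed $a>0$, the first nonzero Laplace eigenvalue is at least $\frac14-a^2$ [AM].

## 4. Short Cycles in Sparse Graphs

Fix $\varepsilon\in(0,\frac1{30}]$ and $\ell\in[\varepsilon,2-3\varepsilon]$. Put $\lambda=1-\varepsilon$, so that $2\lambda-\ell\ge\varepsilon$.

A family $\mathcal R$ of cycles in a metric graph is *admissible* if its members have length at most $\ell$ and it contains every cycle of length at most $\ell-\varepsilon$. In that case every loop of length at most $\ell-\varepsilon$ is trivial modulo $\mathcal R$.

### 4.1. Closed subgraphs

A subgraph $A$ of a finite graph $H$ is *closed* if $\omega_\lambda(B)\ge\omega_\lambda(A)$ for all subgraphs $B\supset A$. It need not be connected.

**Lemma 4.1 (Relative isoperimetric inequality).** *Let $A$ be closed in $H$ and let $\mathcal R$ be admissible. There is $W\subset\mathcal R\setminus\mathcal R(A)$ such that every loop $\gamma$ that is trivial modulo $\mathcal R$ bounds a van Kampen diagram with faces in $\mathcal R(A)\cup W$ and*
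$$\sum_{F\in W}m(F)\,\bigl(\varepsilon+|F\cap A|\bigr)\le|\gamma\setminus A|.\tag{1}$$
*Here $m(F)$ is the number of faces of type $F$, and the right side is the length that $\gamma$ spends outside $A$. Consequently:*

**(a)** *A loop in $A$ that is trivial modulo $\mathcal R$ is trivial in $A$ modulo $\mathcal R(A)$.*

**(b)** *Let $P\subset A$ and $Q\subset H$ be paths with the same endpoints, with $PQ^{-1}$ trivial modulo $\mathcal R$. Then $A$ contains a path with these endpoints of length at most $|Q|$.*

*Proof.* Call $U\subset\mathcal R$ *independent* if it is linearly independent in $H_1(H;\mathbb Q)/H_1(A;\mathbb Q)$. Equivalently, its members are independent as chains after the edges of $A$ are deleted.

Let $E(U)$ be the union of the edges outside $A$ that lie on members of $U$. Put $b_U=b(A\cup E(U))-b(A)$. Since $A$ is closed, $|E(U)|\ge\lambda b_U$. If $U$ is independent, then $b_U\ge\#U$, so
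$$L(U):=2|E(U)|-\sum_{F\in U}|F\setminus A|\ \ge\ \sum_{F\in U}\bigl(\varepsilon+|F\cap A|\bigr).\tag{2}$$
In particular, a nonempty independent family has an edge outside $A$ that lies on exactly one of its members. Let $W$ be a maximal independent family.

*Claim 1: every $c\in\mathcal R$ is trivial modulo $\mathcal R(A)\cup W$.*

We may assume $c\not\subset A$ and $c\notin W$. Outside $A$, the cycle $c$ is a linear combination, with nonzero coefficients, of a nonempty family $U\subset W$. Put $f=\#U+1\ge2$ and $I=\sum_{F\in U\cup\{c\}}|F\cap A|$.

Every edge of $E(U\cup\{c\})=E(U)$ lies on at least two of these $f$ cycles. Hence
$$2\lambda b_U\le2|E(U)|\le f\ell-I.$$
Since $b_U\ge f-1$ and $\ell<2\lambda$, this forces $b_U=f-1$ and
$$I\le\ell-(f-1)(2\lambda-\ell)\le\ell-\varepsilon.$$

By (2), we can order $U=\{F_1,\dots,F_{f-1}\}$ so that each $F_j$ has an edge $e_j$ outside $A$ lying on no earlier $F_i$. Use $F_{f-1},\dots,F_1$ in turn to push $c$ off $e_{f-1},\dots,e_1$. The resulting loop $c'$ lies in the union of the $f$ cycles.

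Deleting these $f-1$ edges from $A\cup E(U)$ lowers its Betti number to $b(A)$. So every cycle in the image of $c'$ lies in $A$. Such a cycle has length at most $I\le\ell-\varepsilon$, and therefore belongs to $\mathcal R(A)$. This proves the claim.

*Claim 2: a minimal diagram for $\gamma$ over $\mathcal R(A)\cup W$ satisfies (1).*

Let $e$ be an edge outside $A$, crossed $n(e)$ times by $\gamma$. Let $F\in W$ contain $e$. Each face of type $F$ has exactly one side over $e$. That side either lies on the boundary or is shared with a face of a different type, because two faces of type $F$ sharing it would cancel. Therefore
$$2\max_{F\supset e}m(F)-\sum_{F\supset e}m(F)\le n(e).$$
Multiply by $|e|$ and sum over $e$. The left side becomes $\sum_{j\ge0}L(W_j)$, where $W_j=\{F\in W:m(F)>j\}$. Applying (2) to each $W_j$ gives (1).

For (a), inequality (1) shows that no face from $W$ occurs.

For (b), take a diagram for $PQ^{-1}$ and work with chains modulo 2. The chain
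$$(Q\cap A)+\sum_{F\in W}m(F)\,(F\cap A)$$
differs from $P$ by cycles of $A$. So its support contains a path joining the endpoints of $P$. By (1), this support has length at most $|Q\cap A|+|Q\setminus A|=|Q|$. ∎

### 4.2. Tight subgraphs of the cover

For the rest of §4, let $H$ be finite, connected and 1-sparse, and let $\mathcal R$ be admissible. Let $\widehat H$ be the cover corresponding to the normal closure of $\mathcal R$, and let $\widehat{\mathcal R}$ be the family of lifts. Every loop of $\widehat H$ is trivial modulo $\widehat{\mathcal R}$ within some finite subgraph.

**Lemma 4.2.** *The graph $\widehat H$ is 1-sparse, and $\widehat{\mathcal R}$ is admissible.*

*Proof.* Let $A\subset\widehat H$ be finite and connected. Let $A_j$ consist of the vertices and edges of $H$ with more than $j$ preimages in $A$. The covering map is locally injective, so $A_j$ is a subgraph. Sparsity of its components gives $|A_j|\ge-\chi(A_j)$. Summing over $j\ge0$ gives $|A|\ge-\chi(A)=b(A)-1$.

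Now take a cycle of $\widehat H$ of length at most $\ell-\varepsilon$. If its projection were not a cycle, it would contain a cycle as a proper subpath. That subpath belongs to $\mathcal R$ and so lifts to a closed path, which is impossible. Hence the projection belongs to $\mathcal R$. ∎

For $0<s<1$, call a finite connected subgraph $A\subset\widehat H$ *$s$-tight* if $\omega_s(B)\ge\omega_s(A)$ for all finite connected $B\supset A$.

**Lemma 4.3.**

**(a)** *Every finite connected $A_0\subset\widehat H$ lies in an $s$-tight $A$ with $\omega_s(A)\le\omega_s(A_0)$ and $|A|\le(|A_0|+1)/(1-s)$.*

**(b)** *If $A$ is $\lambda$-tight, then its loops are trivial in $A$ modulo $\widehat{\mathcal R}(A)$, and any two of its points are joined within $A$ by a geodesic of $\widehat H$.*

**(c)** *Let $C$ be $(1-\varepsilon/2)$-tight, let $y\in\widehat H$ satisfy $d(y,C)\le\varepsilon/2$, and let $z\in C$ be a nearest point to $y$. Then $d(o,y)=d(o,z)+d(z,y)$ for all $o\in C$.*

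*Proof.* (a) Sparsity gives $\omega_s(B)\ge(1-s)|B|-s$ for connected $B$. Since $\widehat H$ covers a finite graph, $\omega_s$ attains a minimum among finite connected subgraphs containing $A_0$. A minimizer has the stated properties.

(b) Let $H_1\supset A$ be any finite subgraph, and minimize $\omega_\lambda$ among subgraphs of $H_1$ containing $A$. By tightness, we may replace the component of the minimizer that contains $A$ by $A$ itself. So $A$ is a component of a closed subgraph of $H_1$. Now apply Lemma 4.1(a) and (b), with $H_1$ large enough to contain the relevant loop and its null-homotopy.

(c) Let $C'=C\cup[z,y]$. By (b), it suffices to show that $C'$ is $\lambda$-tight. Let $B\supset C'$ be finite and connected. If $b(B)=b(C)$, then $\omega_\lambda(B)\ge\omega_\lambda(C')$. Otherwise
$$\omega_\lambda(B)-\omega_\lambda(C)\ge\tfrac\varepsilon2\bigl(b(B)-b(C)\bigr)\ge\tfrac\varepsilon2\ge\omega_\lambda(C')-\omega_\lambda(C).\qquad∎$$

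### 4.3. A uniform isoperimetric inequality

**Proposition 4.4.** *There is $\rho_0=\rho_0(\varepsilon)$ with the following property. Let $\gamma$ be a loop in $H$ made of $m$ embedded paths, each of length at most 1. If $\gamma$ is trivial modulo $\mathcal R$, then it is a product of at most $\rho_0m$ conjugates of members of $\mathcal R^{\pm1}$.*

*Proof.* Lift $\gamma$ to $\widehat H$, and choose a finite subgraph $H_1$ in which the lift is trivial. Let $A$ minimize $\omega_\lambda$ among all subgraphs of $H_1$. Then $A$ is closed, and each of its components has weight at most 0.

*Cycles of $A$ have bounded area.* By Lemma 4.3(a), each component lies in a $\lambda$-tight graph $B$ with $\omega_\lambda(B)\le0$. Thus $b(B)-1\le|B|\le\lambda b(B)$, and so $b(B)\le1/\varepsilon$. By Lemma 4.3(b), each cycle $c$ of $B$ is trivial in $B$ modulo $\widehat{\mathcal R}(B)$.

After pruning the hanging trees of $B$, there are only finitely many triples $(B,\widehat{\mathcal R}(B),c)$ up to homeomorphism. So every cycle of $A$ is a product of at most $a=a(\varepsilon)$ conjugates of relators.

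*Short paths see little of $A$.* Choose a spanning forest of $A$, and call the remaining edges of $A$ *special*. Suppose an embedded path or cycle of length at most 2 meets components of $A$ with total Betti number $b'$. Sparsity of their union with the path gives $b'-1\le2+\lambda b'$. So the path crosses at most $3/\varepsilon$ special edges.

*Counting relators.* Let $R$ be the retraction of $H_1$ that sends each special edge to the corresponding path in the forest. It kills all loops in $A$. A loop $\beta$ with $j$ special crossings differs from $R(\beta)$ by $j$ conjugates of cycles of $A$.

By Lemma 4.1, $R(\gamma)$ is a product of $N\le m/\varepsilon$ conjugates of loops $R(F)^{\pm1}$ with $F\in W$. Hence $\gamma$ is a product of at most $N+3a(m+N)/\varepsilon$ conjugates of relators. ∎

## 5. Persistent Fundamental Groups of Sparse Spaces

We now prove Theorem 1.4. Rescale so that $\mu=1$, put $\ell=3r$, and assume $\eta\le\varepsilon/10$.

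### 5.1. Transferring fillings

Let $S,H,p,q$ be as in Definition 1.3. A *sample* of a loop $\beta$ in $H$ is a finite cyclic sequence $\xi$ of points that cuts $\beta$ into arcs of length at most $r-\eta$. Then $q\xi$ is an $r$-loop, and inserting a point in $\xi$ changes $q\xi$ by one triangle.

Define $\operatorname{cost}(\beta)=\min_\xi(\operatorname{Area}(q\xi)+\#\xi)$, which may be infinite. Passing to a common refinement shows that every sample satisfies
$$\operatorname{Area}(q\xi)\le\operatorname{cost}(\beta)+\#\xi.\tag{3}$$

Let $\mathcal R$ consist of the cycles of $H$ with length at most $\ell$ and cost at most 100. A cycle of length at most $\ell-\varepsilon$ has a three-point sample, so $\mathcal R$ is admissible. Samples of loops that are trivial modulo $\mathcal R$ are sent by $q$ to null-homotopic $r$-loops.

Let $\alpha=(x_i)$ be an $r$-loop of size $m$ whose consecutive points are joined by geodesics in $S$. Let $\gamma_\alpha$ join the points $p(x_i)$ by geodesics of $H$. Since $2r\le\ell-\varepsilon$, it agrees modulo $\mathcal R$ with the $p$-image of the piecewise geodesic loop through $\alpha$.

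Let $\xi_\alpha$ be the sample of $\gamma_\alpha$ formed by the points $p(x_i)$ and the midpoints between them. The $q$-image of a midpoint is within $r/2+2\eta\le r$ of both adjacent $x_i$. Hence
$$\alpha\text{ and }q\xi_\alpha\text{ cobound an annulus of }3m\text{ triangles.}\tag{4}$$

**Lemma 5.1.** *Suppose $\alpha$ bounds a diagram over $\mathrm{VR}_r(X)$ all of whose edges are realized by geodesics in $S$. Then $\gamma_\alpha$ is trivial modulo $\mathcal R$, and $\operatorname{Area}(\alpha)\le\rho m$, where $\rho$ depends only on $\varepsilon$.*

*Proof.* For the first assertion it suffices to treat a triangle $\alpha$. Then $|\gamma_\alpha|\le\ell$, and (4) gives $\operatorname{cost}(\gamma_\alpha)\le16$.

Erasing cycles and backtracks one at a time decomposes $\gamma_\alpha$ into cycles of total length at most $\ell$. Those of length at most $\ell-\varepsilon$ lie in $\mathcal R$. If one of them, $c$, is longer, then $\gamma_\alpha$ is obtained from $c$ by inserting closed paths of total length less than $\varepsilon\le r/10$.

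A sample of $c$ with at most 31 points and arcs of length at most $r/10$ is therefore also a sample of $\gamma_\alpha$. By (3), $\operatorname{cost}(c)\le16+62$, so $c\in\mathcal R$.

For the second assertion, Proposition 4.4 gives a van Kampen diagram for $\gamma_\alpha$ with $N\le\rho_0m$ faces from $\mathcal R$. Its vertices of degree one occur only at the $m$ corners of $\gamma_\alpha$. By Euler's formula it has $O(N+m)$ branch vertices and maximal arcs. Its total length is at most $(3N+m)r$.

We can therefore mark $O(N+m)$ points, including the branch vertices and $\xi_\alpha$, which cut the diagram into $O(N+m)$ arcs of length at most $r-\eta$. Apply $q$, fill each face using (3), and attach the annulus (4). This fills $\alpha$ with $O(N+m)$ triangles. ∎

### 5.2. Hyperbolicity

**Proof of Theorem 1.4(1).** Take $\rho\ge1$ from Lemma 5.1 and $A_0$ from Theorem 3.1, and require $K\ge4A_0$.

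Consider a minimal diagram with at most $A_0$ faces and boundary size $m$. If $m\ge A_0$, it has at most $m$ faces. Otherwise it has at most $4A_0$ edges. Realizing these by geodesics gives a set $S$ to which Lemma 5.1 applies, so the diagram has at most $\rho m$ faces. Theorem 3.1 now gives
$$\operatorname{Area}(\alpha)\le2\rho\cdot\operatorname{size}(\alpha)\tag{5}$$
for every null-homotopic $r$-loop.

A linear isoperimetric inequality implies hyperbolicity [BH, III.H.2.9]. Since $10\varepsilon\le r\le1$, the space $\widehat X$ is $\delta$-hyperbolic with $\delta$ depending only on $\varepsilon$. The group $\pi_1^r(X)$ acts on it properly and cocompactly. ∎

### 5.3. The groups are non-elementary

The idea is that no point of $\widehat X$ can be farthest from a given point or line.

**Proof of Theorem 1.4(2).** Suppose the group is elementary. If it is finite, it has an orbit of diameter $O(\delta)$. If it is two-ended, it preserves the union of the geodesics joining its two limit points, and this union lies within $O(\delta)$ of any one of them.

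As $\operatorname{diam}X\le3$, in either case there is a set $Z\subset\widehat X$, a point or a geodesic line, with
$$\sup_x d(x,Z)\le D=D(\varepsilon).$$

Put $t=\varepsilon/2$. Choose $x$ with $d(x,Z)$ within $t/10$ of this supremum. Let $k=k(\varepsilon)$ be an integer to be fixed below. Lifting from $X$, choose $y_1,\dots,y_k\in B(x,t)$ at mutual distances at least $1.9t$. Let $o$ and $o_i$ be nearest points of $Z$ to $x$ and $y_i$. They lie on a segment $Z_0\subset Z$ of length at most $4D+1$.

Let $T$ be the graph formed from $Z_0$ and geodesics $[x,o]$, $[x,y_i]$ and $[y_i,o_i]$, attached to one another only at the named points. Its fundamental group is generated by $k$ loops of bounded length. Their projections to $X$, subdivided into $r$-loops of bounded size, have bounded area by (5).

Let $S\subset X$ consist of the projection of $T$ and geodesics realizing the edges of these fillings. The number of segments is bounded in terms of $\varepsilon$ and $k$, and we take $K$ larger than this bound and $k$. By Lemma 5.1, $p$ induces a map $T\to\widehat H$ that does not increase lengths. We write it as $u\mapsto u'$.

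This map almost preserves lower bounds on distances. Indeed, sample a geodesic from $u'$ to $v'$ and apply $q$. After adjusting its endpoints by $\eta$, we obtain an $r$-chain that lifts to a chain from $u$ to $v$ in $\widehat X$. It has a number of steps bounded in terms of $\varepsilon$, and each step is lengthened by at most $\eta$. So, for $\eta$ small enough,
$$d_{\widehat X}(u,v)\le d_{\widehat H}(u',v')+t/10\qquad(u,v\in T).\tag{6}$$

By Lemma 4.3(a), the image of $Z_0\cup[x,o]$ lies in a $(1-\varepsilon/2)$-tight graph $C$ with
$$|C|\le c:=2(5D+2)/\varepsilon.$$
This bound does not depend on $k$. Fix $k>8c/t$.

By (6), the points $y_i'$ are $1.8t$-separated. They lie within $t$ of $x'$, so each is at least $0.8t$ from $x'\in C$. The open balls $B(y_i',0.9t)$ are disjoint. If $d(y_i',C)<2t/3$, then the connected set $C$ has length at least $0.8t-2t/3>t/8$ in the $i$-th ball. Hence some $i$ satisfies $2t/3\le d(y_i',C)\le t$.

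Let $z\in C$ be nearest to $y_i'$. Applying Lemma 4.3(c) to both $x'$ and $o_i'$ gives
$$d(o_i',y_i')-d(o_i',x')\ \ge\ d(z,y_i')-d(x',z)\ =\ 2d(z,y_i')-d(x',y_i')\ \ge\ t/3.$$
With (6), this yields
$$d(y_i,Z)\ \ge\ d(o_i',y_i')\ \ge\ d(o_i,x)-t/10+t/3\ >\ d(x,Z)+t/10.$$
This contradicts the choice of $x$. ∎

## 6. Random Graphs and Random Surfaces

Fix $\varepsilon\in(0,\frac1{30}]$, $K$ and $\eta>0$, and put $\mu=(1-\varepsilon)\Lambda$.

### 6.1. Sparsity

**Lemma 6.1.** *In model (G), a.a.s. every connected subgraph of length at most $K\mu$ is $\mu$-sparse. In particular, $X$ is $(K,\eta)$-sparse at scale $\mu$.*

*Proof.* It suffices to work in the configuration model, which is simple with probability bounded away from zero.

Consider a connected graph with minimum degree at least 2, Betti number $b$, and $m=O(\log n)$ edges. It has $v=m-b+1$ vertices, and its expected number of copies is at most
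$$2\,n^vd^v(d-1)^{2m-v}(dn)^{-m}\le2(d-1)^mn^{1-b}.$$
For fixed $b$ there are $O(m^{3b})$ such graphs. Summing over $2\le b\le K+2$ and $m<\mu(b-1)$ gives $n^{-\varepsilon}(\log n)^{O(1)}$.

So a.a.s. $|A|\ge\mu(b(A)-1)$ whenever $A$ is connected and $b(A)\le K+2$. A connected subgraph with larger Betti number contains one with $b=K+2$, and so is longer than $K\mu$. In Definition 1.3 we may now take $H=S$. ∎

For surfaces, we first rephrase (F3). Fix $m\ge1$. A.a.s., every connected incompressible subsurface $N$ with $m\le|\chi(N)|\le g^{1/3}$ satisfies
$$\operatorname{length}(\partial N)\ge2m\log g-O_m(\log\log g).\tag{7}$$
To see this, make $\partial N$ geodesic. The complement has at most $|\chi(N)|+2$ components, so one of them has $|\chi|\ge m$. Apply (F3) to the boundary of that component.

**Lemma 6.2.** *In model (S), $X$ is a.a.s. $(K,\eta)$-sparse at scale $\mu$.*

*Proof.* Constants in this proof depend on $K$. Let $S$ be as in Definition 1.3. Add a short transverse segment, so that $S$ does not lie on a single geodesic.

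*The subsurface filled by $S$.* Let $N$ be a thin regular neighbourhood of $S$, with complementary discs filled in. Cutting $S$ into pieces shorter than $\sigma/4$ shows that $b(S)=O((\mu/\sigma)^2)$. Hence $|\chi(N)|\le g^{1/3}$. Since $\partial N$ has length at most $2K\mu+1$, inequality (7) with $m=K+1$ gives $|\chi(N)|\le K$.

*Its convex hull.* Lift $S$ to the cover $\mathbb H^2/\pi_1(N)$. Let $Y$ be the quotient of the convex hull of its preimage in $\mathbb H^2$. This is a compact surface homotopy equivalent to $N$. Its boundary is convex and piecewise geodesic, with $O(1)$ corners.

By Gauss–Bonnet, $Y$ has area $O(1)$. Placing disjoint discs of radius $\sigma/2$ along a shortest path to $\partial Y$ shows that every point of $Y$ lies within $w=O(1/\sigma)$ of $\partial Y$.

*The graph $H$.* We use the cut locus of the boundary, as in [BE]. It consists of the corners and the points with at least two shortest paths to $\partial Y$. It is a spine of $Y$ whose leaves are the corners, so it has $O(1)$ edges.

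The shortest paths from an edge to $\partial Y$ sweep out two regions, which are mirror images and are based on two geodesic arcs of $\partial Y$. Give the edge the common length of these arcs, and call the resulting metric graph $H$.

Let $p:Y\to H$ collapse each of these shortest paths to its endpoint on the spine. On each region, $p$ is orthogonal projection to the base followed by an isometry. So $p$ does not increase lengths.

Let $q:H\to X$ be the inclusion of the spine followed by the covering map. Then $qp$ moves points of $S$ by at most $w$. A path in $H$ that crosses $j$ edges can be traced along the bases, at an extra cost of at most $2wj$. Hence $d(q(a),q(a'))\le d_H(a,a')+O(w)$. By (F2), $w=o(\mu)$.

*Sparsity of $H$.* Let $A\subset H$ be connected with $m=b(A)-1\ge1$. Then $m\le K$. A regular neighbourhood of $A$ is isotopic into the convex core of the cover, so it determines an incompressible subsurface of $X$ with $\chi=-m$.

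Tracing along the bases shows that the geodesic boundary of this subsurface has length at most $2|A|+O(w)$. By (7),
$$|A|\ge m\log g-O(\log\log g)\ge\mu m.\qquad∎$$

### 6.2. Branching

**Lemma 6.3.** *Let $t=\varepsilon\mu/2$. In both models, a.a.s. every ball of radius $t$ contains $K$ points at mutual distances at least $1.9t$.*

*Proof.* In the universal cover, a ball of large radius $s$ has measure comparable to $e^{hs}$, where $h=\log(d-1)$ or $h=1$. In model (G), put $\sigma=1$.

Two geodesic loops of length at most $6t$ at the same point generate a cyclic group. This follows from Lemma 6.1 for graphs and from (7) with $m=1$ for surfaces. Hence a ball of radius $3t$ in the universal cover contains at most $M=O(t/\sigma)$ points of any orbit. In particular, $B(x,t)\subset X$ has measure at least a constant times $e^{ht}/M$.

Let $0.95t\le d(x,y)\le t$. The set $B(x,t)\cap B(y,1.9t)$ is covered by the images of at most $M$ sets $B(\tilde x,t)\cap B(\tilde y,1.9t)$, with $d(\tilde x,\tilde y)\ge0.95t$. By thinness of triangles, each of these lies in a ball of radius $0.975t+O(1)$.

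Since $M$ grows polynomially in $t$, the ball $B(x,0.95t)$ and $K$ such intersections cannot cover $B(x,t)$. So the points can be chosen greedily. ∎

### 6.3. The threshold

**Lemma 6.4.** *In both models, a.a.s. $\operatorname{diam}X\le3\mu$, and $\pi_1(X)$ is normally generated by loops of length at most $2(1+\varepsilon)\Lambda+3$.*

*Proof.* For graphs, use (F1) and the generators given by a breadth-first spanning tree.

For surfaces we use the standard spectral estimate of distances; compare [GK]. Put $s=(1+\varepsilon)\log g$ and $a=\varepsilon/4$. By (F4), the operator $\mathcal A_s$ that averages over circles of radius $s$ has norm $O(se^{-(1/2-a)s})$ on functions of mean zero.

Let $V$ be the area of $X$, and let $f$ be the uniform probability density on $B(x,\sigma/2)$. The function $\mathcal A_sf$ vanishes on $E_x=X\setminus B(x,s+1)$. Therefore
$$\frac{\operatorname{area}(E_x)}{V}\le V\,\|\mathcal A_sf-V^{-1}\|_2^2=O\bigl(g\,s^2\sigma^{-2}e^{-(1-2a)s}\bigr)\le g^{-\varepsilon/4}.$$

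So any $O(\log g)$ points lie within $s+1$ of a common point. In particular, $\operatorname{diam}X\le2s+2\le3\mu$.

The group $\pi_1(X)$ is generated by loops of length at most $2\operatorname{diam}X+1$. Cut such a loop into arcs of length at most one, and join their endpoints to a common point as above. This writes it as a product of conjugates of loops of length at most $2s+3$. ∎

**Proof of Theorem 1.1.** We may assume $\varepsilon\le\frac13$. Apply Theorem 1.4 and Lemmas 6.1–6.4 with $\varepsilon/20$ in place of $\varepsilon$. The resulting range of $r$ contains $[\varepsilon\Lambda,(\frac23-\varepsilon)\Lambda]$, which gives (1). Part (2) follows from Lemma 6.4. ∎

**Proof of Corollary 1.2.** The height is given by Theorem 1.1. For the cover, we may assume $\varepsilon<\frac12$. Take $\widehat X$ at scale $r=\frac23(1-\varepsilon)\Lambda$, which is infinite by Theorem 1.1. Two points of a ball of radius $3r/2$ with the same image determine a loop of length at most $3r$ in $X$. That loop lifts to a closed loop, so the two points coincide. ∎

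## 7. Discussion and Open Problems

**The density model.** Heuristically, the loops of length $\ell$ through a typical point of $X$ have density $1-\Lambda/\ell$ in Gromov's sense. Theorem 1.1 places the collapse of the group at density $\frac12$. Do the other transitions of the density model, such as the onset of property (T), also occur along the dendrogram?

**Persistent homology.** The same heuristic suggests that $H_1(\mathrm{VR}_r(X))$ vanishes already near $r=\Lambda/3$. We have not proved this. If it holds, then by Theorem 1.1 the persistent fundamental group of a typical space lives twice as long as its abelianization.

**The critical window.** The constant $a(\varepsilon)$ in Proposition 4.4 comes from a finiteness argument, so our proof does not give the second-order term of the threshold. An explicit bound on $a(\varepsilon)$ would be a first step.

**Higher persistent homotopy groups.** For $k\ge2$, at what scale does $\mathrm{VR}_r(X)$ become $k$-connected?
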